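\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Dav}{\mathsf D}
\newcommand{\dav}{\mathsf d}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On upper bounds for the Davenport constant in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $n_1|n_2|n_3$. An old conjecture says that the Davenport constant $\Dav(G)$ equals $\Dav^*(G)=n_1+n_2+n_3-2$. Leaving aside the case where $n_2=2n_1$ and $n_3/n_2>1$ is odd, we prove the continuous form of this conjecture, which is a sharp theorem on lattice points in three-dimensional zonotopes. We deduce that for every $\varepsilon>0$ there is an $M$ such that $\Dav(G)\le(1+\varepsilon)\Dav^*(G)$ for all these groups with $M|n_1$. By a recent example of Wang, both statements fail in rank five. We also prove $\Dav(G)=\Dav^*(G)$ for new families of groups of every rank $r\ge3$.
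\end{abstract}

\maketitle

\section{Introduction and main results}

Determining the Davenport constant is one of the oldest problems of zero-sum theory; see \cite[Chapter 5]{GHK} for its role in arithmetic. Several classical conjectures on it have recently been disproved. This paper gives upper bounds in rank three, where the classical conjecture still stands.

Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $n_1|\dots|n_r$. The Davenport constant $\Dav(G)$ is the least $\ell$ such that any $\ell$ elements of $G$, not necessarily distinct, have a nonempty subsum equal to $0$. It is at least $\Dav^*(G)=1+\sum(n_i-1)$. Equality holds for $p$-groups and for $r\le2$ \cite{Ol}, and it can fail for $r=4$ \cite{GS}. It is conjectured to hold for $r=3$. The following results are the closest to ours.
\begin{enumerate}
\item Equality holds in rank three when $n_1=2$ (van Emde Boas \cite{EB}, 1969, under a hypothesis that follows from \cite{Re}), and for $C_3^2\oplus C_{3k}$ (Bhowmik and Schlage-Puchta \cite{BS}, 2007).
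\item Equality holds for $C_{mp^a}\oplus C_{mp^b}\oplus C_{mp^c}$ with $p$ prime and $m\le4$. (Pop, Rad and \c{T}urca\c{s} \cite{PRT}, 2026)
\item For fixed $r$ we have $\Dav(C_n^r)\sim rn$ (Girard \cite{Gi}, 2018), and even $\Dav(C_n^r)=\Dav^*(C_n^r)$ for large $n$ (Gao, Geroldinger, Wang and Zeng \cite{GGWZ}, 2026).
\item Every group of rank three satisfies $\Dav(G)\le\Dav^*(G)+20366(n_1-1)$. (Zakarczemny \cite{Zk}, 2019)
\item For non-$p$-groups $C_n^r\oplus C_{kn}$ with fixed $n,k\ge2$, the excess $\Dav(G)-\Dav^*(G)$ tends to infinity with $r$ (Liu \cite{Liu}, 2018). For $C_n\oplus C_{3n}^3\oplus C_{6n}$ it is at least $n$, for every $n$ (Wang \cite{Wa}, 2026).
\end{enumerate}

Wang's example shows that in rank five $\Dav^*(G)$ need not even be the right main term, however divisible $n_1$ is. In rank three, the error in (4) is as large as the main term when $n_3/n_1$ is bounded, so (4) does not exclude such examples.

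Call a triple $n_1|n_2|n_3$ \emph{exceptional} if $n_2=2n_1$ and $n_3/n_2$ is odd and greater than $1$. Our main result (Theorem \ref{main}) gives, for every $\varepsilon>0$, an integer $M$ such that
\[
\Dav(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})\le(1+\varepsilon)(n_1+n_2+n_3-2)
\]
for all non-exceptional triples with $M|n_1$. It rests on a sharp geometric statement (Theorem \ref{zono}), which is the rank three conjecture with real multiplicities allowed. We also obtain exact values in every rank (Theorem \ref{exact}). For example, for every sufficiently large prime $p$, the rank three conjecture holds whenever $n_1$ is a power of $p$ and $p^2|n_2/n_1$. We do not prove the full conjecture; Section \ref{conc} explains where our restrictions come from.

The usual inductive method looks for many disjoint zero-sums in the quotient $C_{n_1}^3$, and in rank three there are too few of them. We use Howe's theorem on empty lattice polytopes to reduce the shortfall to at most two. The remaining gap is closed by showing that the subsums missing from a nearly extremal sequence in rank two lie on a conic modulo a suitable prime (Proposition \ref{conic}).

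Several ideas are borrowed. The linear analogue of Proposition \ref{conic} goes back to \cite{EB}. Separating polynomials and complementation inside a zero-sum appear in \cite{PRT}. Zonotopes are used for $C_n^r$ in \cite{GGWZ}, which also contains a relative of Proposition \ref{absorb} and the argument for Lemma \ref{cover}. The passage from sequences to convex geometry follows Alon and Dubiner \cite{AD} and Zakharov \cite{Za}.

\section{Preliminaries}

Put $\dav(G)=\Dav(G)-1$ and $\dav^*(G)=\Dav^*(G)-1$. A sequence $T$ has length $|T|$ and sum $\sigma(T)$, and $\Sigma_0(T)$ is its set of subsums, including the empty sum. For zero-sum free $T$ put
\[
V(T)=\{g\in G: Tg\text{ is zero-sum free}\}=G\setminus(-\Sigma_0(T)).
\]
For a subgroup $K$, a \emph{$K$-block} is a nonempty subsequence with sum in $K$. We use the following known facts; for (a) and (b) see \cite[Chapter 5]{GHK}.

\begin{lem}\label{known}
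\leavevmode
\begin{enumerate}[(a)]
\item $\dav(G)=\dav^*(G)$ for $p$-groups and for groups of rank at most two. A minimal zero-sum sequence of length $k$ over $C_k$ is $g^k$ for a generator $g$.
\item Any $2q-1$ elements of $C_q$ contain $q$ with sum $0$. Any $3q-2$ elements of $C_q^2$ contain a nonempty zero-sum subsequence of length at most $q$.
\item {\rm\cite{GMO}} $\dav^*(K)+\dav^*(G/K)\le\dav^*(G)$ for every subgroup $K$.
\item {\rm\cite{AD}} There is an integer $c_r\ge4$ such that, for every $q$, any $c_rq$ elements of $C_q^r$ contain $q$ with sum $0$.
\item {\rm(Howe, see \cite{Sc})} A lattice polytope in $\R^3$ whose only lattice points are its vertices lies between two consecutive lattice planes.
\end{enumerate}
\end{lem}

Let $G$ have rank at most $r$. Extracting $\dav(qG)+1$ disjoint $qG$-blocks by (d) gives
\begin{equation}\label{ind}
\Dav(G)\le q\,\dav(qG)+c_rq.
\end{equation}
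With $q=n_1$ this shows, for $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ and $1\le n_1|n_2|n_3$, that
\begin{equation}\label{crude}
\dav(G)\le\dav^*(G)+c_3n_1.
\end{equation}

The next result is \cite[Theorem 3.2]{Sch}. It is unconditional by \cite{GGG,Re}.

\begin{lem}\label{inverse}
Let $H=C_m\oplus C_{mk}$ with $m\ge2$. A minimal zero-sum sequence of length $\Dav(H)$ has one of the following forms.
\begin{enumerate}[(I)]
\item $e^{m_1-1}\prod_{i=1}^{m_2}(x_ie+g)$. Here $(e,g)$ is a basis with orders $m_1,m_2$, where $\{m_1,m_2\}=\{m,mk\}$, and $\sum x_i\equiv1\pmod{m_1}$.
\item $e^{sm-1}\prod_{i=1}^{(k+1-s)m}(x_ie+g)$. Here $e,g$ generate $H$, $\ord(g)=mk$, $1\le s\le k$, the integers $x_i\le0$ have sum $1-m$, and $me=mg$ unless $s=1$.
\end{enumerate}
\end{lem}

A function $f$ from an abelian group to $\F_p$ has \emph{degree at most $t$} if all its $(t+1)$-fold differences vanish. It \emph{separates} a zero-sum free sequence $T$ if $f(0)\ne0$ and $f$ vanishes on $V(T)$.

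\begin{lem}\label{quot}
Let $T$ be zero-sum free over $G$ and contain $\dav(K)$ disjoint $K$-blocks. Let $R$ be the image in $G/K$ of the other terms. Then $R$ is zero-sum free, and a function separating $R$ pulls back to one separating $T$. If $G/K$ is a $p$-group and $|R|\ge\dav(G/K)-t$, there is such a function of degree at most $t$ with values in $\F_p$.
\end{lem}

\begin{proof}
A zero-sum free sequence has at most $\dav(K)$ disjoint $K$-blocks. So $R$ is zero-sum free and $V(T)$ maps into $V(R)$. For the last claim, let $f(g)$ be the coefficient of $X^{-g}$ in $\prod_{h}(1-X^h)\in\F_p[G/K]$, where $h$ runs over the terms of $R$. Then $f$ separates $R$. Its degree is at most $t$ because the $\Dav(G/K)$-th power of the augmentation ideal is zero \cite{Ol}.
\end{proof}

\section{On missing subsums in rank two}

Call $H=C_m\oplus C_{mk}$ \emph{exceptional} if $m=2$ and $k>1$ is odd.

\begin{prop}\label{conic}
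Let $H=C_m\oplus C_{mk}$, with $m,k\ge1$, be non-exceptional, and let $0\le t\le2$. Let $T$ be obtained by deleting $t$ terms from a zero-sum free sequence of length $\dav(H)$. Then, for some prime $p$, a function $H\to\F_p$ of degree at most $t$ separates $T$. If a prime power $\pi\ge4$ divides $m$, we may take $p|\pi$.
\end{prop}

\begin{proof}
If $H$ is a $p$-group, apply Lemma \ref{quot} with $K=0$. So assume that it is not. If $f$ separates $T$ and $g\in V(T)$, then $f(x)-f(x+g)$ separates $Tg$. Hence it is enough to treat $t=2$. Then $T$ is obtained by deleting three terms from a minimal zero-sum sequence $U$ of length $\Dav(H)$.

If $\pi\ge3$ is a power of $p$, then $\binom y2$ modulo $p$ depends only on $y$ modulo $\pi$. For $m=1$ we have $T=g^{k-3}$ and $V(T)=\{g,2g\}$. Some such $\pi$ divides $k$, and $yg\mapsto\binom{y-1}2$ separates $T$.

For $m=2$, $k$ is even and $|T|=2k-2$. By Lemma \ref{known}(b), $T$ has $k-2$ disjoint $2H$-blocks of length at most $2$. Any two of them together contain a $4H$-block. This gives $k/2-1=\dav(4H)$ disjoint $4H$-blocks and leaves at least $2=\dav(H/4H)-2$ terms, so Lemma \ref{quot} applies.

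Let $m\ge3$. Take a power $\pi\ge4$ of a prime $p$ with $\pi|m$ if there is one. Otherwise $m\in\{3,6\}$, and we take $\pi=p=3$. Write $U$ as in Lemma \ref{inverse}. Call the terms $x_ie+g$ \emph{upper}, and let $j$ of the three deleted terms be non-upper.

\medskip\noindent{\bf Case 1.} $j=2$, or $j=3$ and $\pi\ge4$.

By Lemma \ref{known}(b), any $2\pi-1$ upper terms contain a $\pi H$-block of length $\pi$. Remove such blocks and blocks $e^\pi$ until $\pi-3+j$ upper terms and $\pi-1-j$ others remain. We have removed $\dav(\pi H)$ blocks and $2\pi-4$ terms remain, so Lemma \ref{quot} applies.

\medskip\noindent{\bf Case 2.} $U$ has form (I), and Case 1 does not apply.

Write $(x,y)$ for $xe+yg$. Then $T=(1,0)^{m_1-1-j}\prod_{i=1}^N(x_i,1)$ with $N=m_2-3+j$. A point $(x,-\ell)$ lies in $V(T)$ exactly when
\begin{equation}\label{window}
x+\sum_{i\in I}x_i\in\{1,\dots,j\}\pmod{m_1}\quad\text{whenever }|I|\equiv\ell\pmod{m_2}.
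\end{equation}

If $j=0$, then $y\in\{1,2\}$ on $V(T)$, and we take $f=\binom{y-1}2$.

Let $j=1$. If all $x_i$ equal $c$, take $f=(1-y)(1-x+cy)$. Otherwise \eqref{window} fails for $0<\ell<N$. So $V(T)$ consists of the line $y=1$, the point $(1,0)$ and one point $(x_0,2)$. Take $f=(1-y)(1-x)+(1-x_0)\binom y2$.

Let $j=3$. Then $p=3$, $m\in\{3,6\}$ and $m_1\ge6$, and $N=3$ if $m=3$. Since $\sum x_i=1$, the points of $V(T)$ with $y=0$ have $x\in\{1,2\}$. If there are no others, take $f=1-x^2$.

Suppose that $(x,-\ell)\in V(T)$ with $0<\ell<N$. Exchanging single indices in \eqref{window} shows that any three of the $x_i$ lie among three consecutive residues. As $m_1\ge6$, all of them do. Write $x_i=c+a_i$ with $a_i\in\{0,1,2\}$ and $\min a_i=0$. Then $\sum a_i\equiv1\pmod m$. One exchange alters $\sum_Ia_i$ by at most $2$, so by \eqref{window} the integers $\sum_Ia_i$ with $|I|=\ell$ differ by at most $2$.

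First let $\max a_i=1$, attained $b$ times, so that $b\equiv1\pmod m$. If $b>1$, then $m=6$, $b\ge7$ and $N-b\ge5$, which forces $\ell\le2$ or $\ell\ge N-2$. In all cases the sums $\sum_Ia_i$ include $0,1$ or $b-1,b$. So $x+c\ell\not\equiv0\pmod3$, and we take $f=1-(x-cy)^2$.

Now let $\max a_i=2$. Then $\ell$ determines $x$. If $2\le\ell\le N-2$, then $m=6$, and the $a_i$ other than one $0$ and one $2$ must be equal. This makes $\sum a_i$ even, which is false. So $\ell\in\{1,N-1\}$, and $f=1-x^2+\lambda y+\mu y^2$ works for suitable $\lambda,\mu\in\F_3$.

In each instance $f$ factors through $H/mH$.

\medskip\noindent{\bf Case 3.} $U$ has form (II), and Case 1 does not apply.

Remove blocks $e^m$ and $g^m$ for as long as possible. Each has sum $mg$, which generates $mH\cong C_k$. The remainder $R$ has $A$ terms $e$, $B$ terms $g$, and $C$ upper terms with $x_i<0$, where $A,B,C\le m-1$. So we removed $k-1$ or $k-2$ blocks.

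If we removed $k-1$ blocks, apply Lemma \ref{quot} with $K=mH$. For $m=3$ the quotient is a $3$-group. For $m>3$, the image of $R$ has the shape treated in Case 2, with $m_1=m_2=m$ and the same $j$.

Suppose that we removed $k-2$ blocks. Then $A+B+C=3m-4$. Hence every negative $x_i$ in $R$ is $-1$, except that one may be $-2$ when $C=m-2$. Lift the terms of $R$ to the vectors $(1,0)$ and $(x_i,1)$ of $\Z^2$. On their subsums, each of $x$, $y$ and $x+y$ varies by less than $2m$. So two distinct subsums that are congruent modulo $m$ differ by $\pm(m,0)$, $\pm(0,m)$ or $\pm(m,-m)$.

Let $h\in V(T)$. Because of the $k-2$ blocks, every subsum of $R$ in $-h+mH$ equals $mg-h$. As $mg\ne0$, the lifts of these subsums agree in $\widetilde H=\Z^2/L\cong C_m\oplus C_{2m}$, where
\[
L=\begin{cases}\langle(m,0),(0,2m)\rangle,&\text{if }me\ne mg,\\
\langle(m,-m),(0,2m)\rangle,&\text{if }me=mg.\end{cases}
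\]
So one of the two preimages of $h+mH$ in $\widetilde H$ lies outside $-\Sigma_0(R)$. It therefore suffices to find a function of degree at most $2$ on $\widetilde H/m\widetilde H$ that is nonzero at $0$ and vanishes on the image of $\widetilde H\setminus(-\Sigma_0(R))$.

If $me\ne mg$, Case 2 with $j\le1$ provides one. If $me=mg$ and no $x_i$ is $-2$, it does so in the basis $(g-e,g)$. In the one remaining case, in that basis,
\[
R=(1,0)^{m-3}(-1,1)^{m-1}(0,1)^{m-1}(2,-1).
\]
Without the last term, $\Sigma_0(R)$ contains the whole rows $y=2,\dots,2m-4$. In the rows $y=0$, $1$, $2m-3$, $2m-2$ it contains the intervals $[0,m-3]$, $[-1,m-3]$, $[1-m,-1]$, $[1-m,-2]$, respectively. Adding $(2,-1)$ completes the rows $0$, $1$ and $2m-3$. Thus $y\in\{1,2\}$ outside $-\Sigma_0(R)$, and $\binom{y-1}2$ works.
\end{proof}

\section{On lattice points in zonotopes}

A \emph{zonotope} is a set $Z=\sum_i[0,\alpha_i]v_i$, given together with its integer vectors $v_i$ and real weights $\alpha_i>0$. Its \emph{weight} is $w(Z)=\sum\alpha_i$. It is \emph{pointed} if no nontrivial nonnegative combination of the $v_i$ is zero. Let $Y(Z)$ be the set of nonzero integer points of $Z$.

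\begin{lem}\label{olson}
Let $Z\subset\R^3$ be pointed.
\begin{enumerate}[(a)]
\item If $w(Z)>t+3$ and $f:\Z^3\to\F_p$ has degree at most $t$ and $f(0)\ne0$, then $f$ does not vanish on all of $Y(Z)$.
\item If $w(Z)>5$, there are $y,y'$ with $y,y',y+y'\in Y(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a large power of $p$ (of any prime in (b)), and take $\lfloor P\alpha_i\rfloor$ copies of each $v_i$. A nonempty subsum lying in $P\Z^3$ equals $Py$ with $y\in Y(Z)$.

(a) There are at least $(t+3)P$ terms. Write $f(y)=\sum_ac_a\prod_{j}\binom{y_j}{a_j}$, where $a_1+a_2+a_3\le t$, and put
\[
\widetilde f(z)=\prod_{j=1}^3\binom{z_j-1}{P-1}\cdot\sum_ac_a\prod_{j=1}^3\binom{z_j}{Pa_j}\in\F_p.
\]
By Lucas' congruence, $\widetilde f$ vanishes outside $P\Z^3$ and $\widetilde f(Py)=f(y)$. Its degree is less than the number of terms, so its alternating sum over all subsums is zero. Hence some nonempty subsum contributes.

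(b) There are at least $5P$ terms. Since $\Dav(C_P^4)=4P-3$, there is a zero-sum modulo $P$ of length $P$, $2P$ or $3P$. One of length $3P>\Dav(C_P^3)$ splits in two, so there is one of length at most $2P$. The remaining terms contain another.
\end{proof}

The next lemma is a planar case of the covering argument in \cite[Section 4]{GGWZ}.

\begin{lem}\label{cover}
Let $\Pi,\Pi'$ be parallelograms spanned by two bases of $\Z^2$, and let $0<\theta<1$. Then $\theta\Pi+(1-\theta)\Pi'+\Z^2=\R^2$.
\end{lem}

\begin{proof}
Write the polygon as $\sum_{i=1}^4[0,\lambda_i]u_i$, where $\lambda_i<1$ and $\sum\lambda_i=2$. If two $u_i$ are parallel, the polygon has a summand of lattice length $1$ in that direction, and its projection along that direction has length $1$. The claim follows.

Otherwise minimize $\sum\lambda_i\log Q(u_i)$ over positive definite forms $Q$ of determinant $1$. If $Q$ has eigenvalues $\tau^{\pm1}$ with $\tau\to\infty$, then three of the $Q(u_i)$ are $\gg\tau$ and the fourth is $\gg\tau^{-1}$. So the sum tends to infinity, and a minimum exists. In orthonormal coordinates for the minimizing form, stationarity says that $\sum\lambda_iu_iu_i^{\mathsf T}/|u_i|^2$ is scalar. Its trace is $2$, so it is the identity. A shortest vector $z$ in a class modulo $\Z^2$ satisfies $|\langle z,u_i\rangle|\le|u_i|^2/2$. Therefore
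\[
z=\sum\lambda_i\frac{\langle z,u_i\rangle}{|u_i|^2}u_i\in\sum[-\lambda_i/2,\lambda_i/2]u_i,
\]
which is a translate of the polygon.
\end{proof}

\begin{prop}\label{key}
Let $H$ be a non-exceptional group of rank at most two, and let $\varphi:\Z^3\to H$ be a homomorphism. Let $T$ be zero-sum free over $H$ of length $\dav(H)-t$, and let $Z\subset\R^3$ be pointed with $w(Z)>t+3$. Then $\varphi(Y(Z))\not\subset V(T)$.
\end{prop}

\begin{proof}
We use induction on $t$. Suppose that $\varphi(Y(Z))\subset V(T)$.

Let $t\le2$. Then $T$ extends to a zero-sum free sequence of length $\dav(H)$: use Lemma \ref{olson}(a) with $f=1$ if $t=1$, and Lemma \ref{olson}(b) if $t=2$. Proposition \ref{conic} gives a separating function $f$, and $f\circ\varphi$ contradicts Lemma \ref{olson}(a).

Let $t\ge3$. Consider the zonotopes $\sum[0,\beta_u]u\subset Z$ of weight $w(Z)$, where $\beta_u\ge0$ and $u$ runs over the nonzero integer points in the convex hull of $0$ and the $v_i$. Replace $Z$ by one that minimizes $\sum\beta_u|u|^2$, and again call its vectors and weights $v_i$ and $\alpha_i$.

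Suppose that a nonzero integer point $u$ equals $\sum\theta_iv_i$, where $\theta_i\ge0$ and $\sum\theta_i\le1$. For small $\eta>0$, move weight $\eta\theta_i$ from each $v_i$ to $u$. This preserves the total weight and does not enlarge the zonotope. By strict convexity it decreases $\sum\beta_u|u|^2$, unless the representation is simply $u=v_i$. So the convex hull $\Delta$ of $0$ and the $v_i$ has all of these points as vertices and contains no other integer point.

\medskip\noindent{\bf Case 1.} Some $\alpha_i\ge1$.

Write $Z=Z'+[0,1]v_i$ with $w(Z')>t+2$. If $y\in Y(Z')$, then $v_i,y,y+v_i\in Y(Z)$. Thus $T\varphi(v_i)$ is zero-sum free and $\varphi(Y(Z'))\subset V(T\varphi(v_i))$. This contradicts the induction hypothesis.

\medskip\noindent{\bf Case 2.} All $\alpha_i<1$.

There are more than $t+3\ge6$ vectors, and the vertices of $\Delta$ are distinct modulo $2$. So there are exactly seven vectors and $t=3$. By Lemma \ref{known}(e), the vertices lie in two consecutive lattice planes, say at heights $0$ and $1$. Each plane contains four of them, forming a fundamental parallelogram. Call these $\Pi_0$ and $\Pi_1$.

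The four weights at height $1$ add up to $3+\theta$ with $0<\theta<1$, so each exceeds $\theta$. The three weights at height $0$ add up to more than $3-\theta$, so each exceeds $1-\theta$. By Lemma \ref{cover}, $\sum\alpha_iv_i$ is congruent modulo $\Z^3$ to a point of $\theta\Pi_1+(1-\theta)\Pi_0$. Subtracting this point gives
\[
s=\sum x_iv_i\in\Z^3,\qquad 0<x_i\le\alpha_i,\qquad\sum x_i\ge w(Z)-1>5.
\]
Put $h=-\sigma(T)-\varphi(s)$. Then $T\varphi(s)h$ is a minimal zero-sum sequence, so $Th$ is zero-sum free. Let $Z'=\sum[0,(1-\eta)x_i]v_i$, where $\eta>0$ is so small that $w(Z')>5$. If $y\in Y(Z')$, then $y,s-y,s\in Y(Z)$. Hence $T\varphi(y)\varphi(s-y)h$ is a minimal zero-sum sequence, and $\varphi(y)\in V(Th)$. This contradicts the case $t=2$.
\end{proof}

\begin{thm}\label{zono}
Let $\Lambda\subset\Z^3$ be a sublattice whose invariant factors $n_1|n_2|n_3$ form a non-exceptional triple. Let $v_1,\dots,v_N\in\Z^3$, and let $\alpha_i>0$ satisfy $\sum\alpha_i>n_1+n_2+n_3$. Then there are real $x_i\in[0,\alpha_i]$, not all zero, with $\sum x_iv_i\in\Lambda$.
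\end{thm}

\begin{proof}
Dividing $\Lambda$ and the weights by $n_1$, we may assume that $n_1=1$. We may also assume that the zonotope is pointed. Apply Proposition \ref{key} to $H=\Z^3/\Lambda$ and the empty sequence $T$.
\end{proof}

The threshold is sharp: take a basis adapted to $\Lambda$, with weights just below $n_1,n_2,n_3$.

\section{On the structure of long sequences}

Fix $m,k\ge1$. Put $G=G_n=C_n\oplus C_{mn}\oplus C_{mkn}$ and $L=mkn$. Let $n$ run through an infinite set, which we shrink whenever convenient. For each $n$ let $(g_a)_{a\in I_n}$ be a sequence over $G_n$ with $|I_n|=O(n)$. The word ``fixed'' means independent of $n$.

\begin{defi}
A \emph{chart} consists of disjoint \emph{classes} $A_1,\dots,A_N\subset I_n$, with $N$ fixed and $|A_i|/n\to\alpha_i>0$, and fixed vectors $v_1,\dots,v_N\in\Z^h$, subject to the following condition. Put $A=\bigcup A_i$. Define homomorphisms $\sigma:\Z^A\to G$ and $v:\Z^A\to\Z^h$ by sending $a\in A_i$ to $g_a$ and to $v_i$. Then there is a fixed integer $\kappa\ge1$ with
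\begin{equation}\label{chart}
\kappa\,v(\ker\sigma)\subset n\Z^h.
\end{equation}
The \emph{weight} of the chart is $\sum\alpha_i$.
\end{defi}

Put $\Gamma=v(\Z^A)$, $\Lambda=v(\ker\sigma)$ and $F=\sigma(\ker v)$. Let $d$ be the rank of $\Gamma$. After enlarging $\kappa$ we have
\begin{equation}\label{lattice}
\sigma(\Z^A)/F\cong\Gamma/\Lambda,\qquad L\Gamma\subset\Lambda\subset(n/\kappa)\Gamma.
\end{equation}
Hence $d\le3$ and $|F|=O(n^{3-d})$. We identify subsets of $A$ with their indicator vectors.

\begin{prop}\label{absorb}
Suppose that $\liminf|I_n|/n>W>0$. Then there is a chart of weight greater than $W$ with the following property. There are a set $U\subset A$ of size $o(n)$ and a vector $v_0\in\Gamma$ such that the sums $\sigma(B)$, with $B\subset U$ and $v(B)=v_0$, fill a coset of $F$.
\end{prop}

\begin{proof}
Given a chart, fix a basis of the lattice $\{b\in\Z^N:\sum b_iv_i=0\}$. A \emph{move} is a pair $(B^+,B^-)$ of disjoint subsets of $A$ of one of the following finitely many types. Either both are single indices of the same class $A_i$, or $|B^\pm\cap A_i|=\max(\pm b_i,0)$ for all $i$, where $b$ is a basis relation. Its \emph{value} is $u=\sigma(B^+)-\sigma(B^-)$. The values generate $F$. A random move is obtained by choosing a type uniformly and then a move of that type uniformly.

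Let $\|\cdot\|$ denote the distance to the nearest integer. Call the chart \emph{thick} if there are $c>0$ and $K=K(n)\to\infty$ such that
\begin{equation}\label{thick}
\Pr\big(\|\chi(u)\|\ge K/n\big)\ge c
\end{equation}
for every character $\chi:F\to\R/\Z$ of order at least $\sqrt n$.

\medskip\noindent{\bf Step 1.} There is a thick chart of weight greater than $W$.

Start with one class and $v=0$. Suppose that a chart is not thick along any infinite set of $n$. Then, for arbitrarily small fixed $c$, there are a fixed $K$ and characters $\chi$ of order at least $\sqrt n$ violating \eqref{thick}. Extend $\chi$ to $G$.

Each $A_i$ contains an index $a_i$ such that $\|\chi(g_a-g_{a_i})\|<K/n$ for all but $O(cn)$ indices $a\in A_i$. Delete the exceptions. For the other indices write $\chi(g_a-g_{a_i})=z_a/L$ with bounded integers $z_a$. If $c$ is small, each basis relation $b$ has a move among the surviving indices with $\|\chi(u)\|<K/n$. So $\chi(\sum b_ig_{a_i})=z_b/L$ for a bounded integer $z_b$, which we may take to be fixed.

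The relation lattice is a direct summand of $\Z^N$. Hence there are fixed integers $t_i$ with $\sum b_it_i=z_b$ for every basis relation. Put $v'(a)=z_a+t_i$ for surviving $a\in A_i$, and extend linearly. Then
\begin{equation}\label{newcoord}
\chi(\sigma(D))=v'(D)/L\pmod 1\qquad\text{whenever }v(D)=0.
\end{equation}
If $\sigma(D)=0$, write $\kappa v(D)=nv(D_0)$ and apply \eqref{newcoord} to $\kappa mkD-LD_0$. This gives $\kappa v'(D)\in n\Z$, so $(v,v')$ satisfies \eqref{chart}.

Split the classes according to the value of $v'$, and delete the parts of limiting density zero. The new chart has lost weight $O(c)$. By \eqref{newcoord}, its group $F$ lies in $\ker\chi$, so it is smaller by a factor of at least $\sqrt n$. This can happen at most six times, which completes Step 1.

\medskip\noindent{\bf Step 2.} We reserve generating families.

Repeatedly choose at most $\log_2|G|$ moves whose values generate the group $F$ of the remaining indices, and remove their indices. This group decreases at most $\log_2|G|$ times. So within $O(n^{3/4}\log n)$ rounds there are $\lceil n^{3/4}\rceil$ consecutive rounds with the same group. Delete only the $o(n)$ indices removed before these rounds.

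The chart is still thick, since characters extend from a subgroup and the law of a random move changes by $o(1)$. It now has $\lceil n^{3/4}\rceil$ generating families on disjoint sets of indices. We call these $o(n)$ indices \emph{reserved}.

\medskip\noindent{\bf Step 3.} We grow a set of subsums.

For nonempty $Y\subset F$ put $\rho(u)=|(Y+u)\setminus Y|/|Y|$. This is subadditive in $u$. Start with $Y=\{0\}$. To \emph{use} a move is to replace $Y$ by $Y\cup(Y+u)$, which multiplies $|Y|$ by $1+\rho(u)$. A move is \emph{free} if it avoids all reserved and used indices. A reserved family is \emph{intact} if none of its moves has been used.

While $|Y|\le|F|/2$, use a move with $\rho(u)\ge n^{-2/3}$ that is free or belongs to an intact family, if there is one. This happens $O(n^{2/3}\log n)$ times, so an intact family always remains. Otherwise take a \emph{slow step}: use a free move with the largest value $\rho_*$ of $\rho$.

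We bound $\rho_*$ from below. We assume that so few indices have been used that a random move is free with probability at least $1-c/2$. The resulting count of steps will justify this.

By Parseval's identity, $\rho(u)=\sum_\chi p_\chi(1-\cos2\pi\chi(u))$, where $p_\chi\ge0$, $\sum p_\chi=1$ and $p_0=|Y|/|F|$. Averaging $\rho(ju)\le j\rho(u)$ over $0\le j<\lceil1/\tau\rceil$ gives
\begin{equation}\label{weak}
\sum_{\|\chi(u)\|\ge\tau}p_\chi\le\rho(u)/\tau.
\end{equation}
A nontrivial character of order less than $\sqrt n$ has $\|\chi(u)\|\ge n^{-1/2}$ for some move of a given intact family. By \eqref{weak}, these characters have total mass $O(n^{-1/6}\log n)$. So the characters of order at least $\sqrt n$ have mass at least $1/3$. Averaging \eqref{weak} with $\tau=K/n$ over free moves and using \eqref{thick}, we get
\begin{equation}\label{gap}
\rho_*\gg K/n.
\end{equation}

For small $Y$ we use the averaging argument of \cite{CS}. Let $F_1$ be generated by the values of the free moves. By \eqref{thick}, $F/F_1$ has exponent less than $\sqrt n$. Choose values $u_1,u_2,\dots$, each enlarging the subgroup generated so far by a factor $q_i\ge2$. Take them from free moves until $F_1$ is reached, and then from an intact family until $F$ is reached. Every element of $F$ is uniquely $\sum x_iu_i$ with $0\le x_i<q_i$. At most six $q_i$ are at least $\sqrt n$; these belong to free moves and are at most $L$.

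Put $\theta=(2|Y|/|F|)^{1/6}$, and restrict $x_i<\theta q_i$ for these large $q_i$. At least $2|Y|$ elements remain. As $\sum_{u\in F}|Y\cap(Y+u)|=|Y|^2$, one of them has $\rho(u)\ge1/2$. Subadditivity gives $1/2\le6\theta L\rho_*+O(n^{-1/6}\log n)$. Thus $\rho_*\gg1/(\theta n)$.

Together with \eqref{gap}, this shows that there are $O(1+n\min(K^{-1},2^{-j/6}))$ slow steps with $2^{-j-1}<|Y|/|F|\le2^{-j}$. Summing over $j\le\log_2|G|$, we reach $|Y|>|F|/2$ in $o(n)$ steps.

Run the process a second time with unused indices. The two resulting sets have sumset $F$. Let $U$ be the union of all used moves, let $B_0$ be the union of their parts $B^-$, and put $v_0=v(B_0)$. Replacing some parts $B^-$ by the corresponding $B^+$ gives the required sets $B$.
\end{proof}

\section{On upper bounds for $\Dav(G)$}

\begin{prop}\label{limit}
If $H=C_m\oplus C_{mk}$ is non-exceptional, then $\dav(G_n)/n\to1+m+mk$ as $n\to\infty$ through the factorials.
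\end{prop}

\begin{proof}
Put $s=1+m+mk$, so that $\dav^*(G_n)=sn-3$. Suppose the claim fails. Then Proposition \ref{absorb} gives zero-sum free sequences with a chart of weight greater than $s$, together with $U$ and $v_0$.

\medskip\noindent{\bf Case 1.} $d=3$.

Here $|F|$ is bounded, and the terms of a class differ by elements of $F$. After splitting the classes and deleting parts of density zero, we may assume that all terms in $A_i$ equal $h_i$. Every fixed integer eventually divides $n$. So $nF=0$, and
\[
\varphi\Big(\sum b_iv_i\Big)=n\sum b_ih_i\qquad(b_i\in\Z)
\]
is a well-defined homomorphism from $\Gamma\cong\Z^3$ to $nG\cong H$. We may take it to be fixed.

Choose positive rationals $\alpha_i'<\alpha_i$ with $\sum\alpha_i'>s=\dav(H)+3$. There are $x_i\in[0,\alpha_i']$, not all zero, with $y=\sum x_iv_i\in\ker\varphi$. This is clear if the zonotope is not pointed, and otherwise it is Proposition \ref{key} with $T$ empty. The solutions $x$ for this $y$ form a rational polytope, so we may take $x$ rational.

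Write $y=\sum b_iv_i$ with $b_i\in\Z$. For large $n$, the vector $n(x-b)$ is $|F|$ times an integer relation among the $v_i$. Hence $\sum(nx_i)h_i=n\sum b_ih_i=0$. This is a nonempty zero-sum subsequence, a contradiction.

\medskip\noindent{\bf Case 2.} $d\le2$.

By \eqref{lattice} we may assume that $\Lambda=n\Lambda_0$ for a fixed lattice $\Lambda_0$ in $\R\Gamma$. Put $Z=\sum[0,\alpha_i]v_i$. We claim that
\begin{equation}\label{hollow}
\text{the interior of $Z$ in $\R\Gamma$ contains no point of $\Lambda_0$.}
\end{equation}
Indeed, let $y=\sum x_iv_i\in\Lambda_0$ with $0<x_i<\alpha_i$. Since $ny\in\Gamma$ and $|v_0|=o(n)$, there are integers $X_i=nx_i+o(n)$ with $\sum X_iv_i=ny-v_0$. Take $X_i$ indices from each $A_i\setminus U$, and adjoin a set $B\subset U$ with $v(B)=v_0$. The resulting sums fill a coset of $F$. This coset is $F$ itself because $ny\in\Lambda$. So one of the sums is zero, which proves \eqref{hollow}. In particular $d\ne0$.

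Let $P$ be a proper rational subspace of $\R\Gamma$, and put $G_P=\sigma(v^{-1}(P))$. Then $\sigma(\Z^A)/G_P\cong\Gamma/(\Lambda+(\Gamma\cap P))$. This quotient has $\dav^*=\gamma_Pn+O(1)$, where $\gamma_P$ is the sum of the elementary divisors of the image of $\Lambda_0$ relative to that of $\Gamma$ in $\R\Gamma/P$. Also $|G_P|=O(n^2)$, so the smallest of the three invariant factors of $G_P$ (allowing $1$) is $o(n)$. By \eqref{crude} and Lemma \ref{known}(c),
\begin{equation}\label{sub}
\dav(G_P)\le(s-\gamma_P)n+o(n).
\end{equation}
So the vectors outside $P$ have total weight greater than $\gamma_P$. If $P$ has codimension one, it follows that the image of $Z$ in $\R\Gamma/P$ has a point of the image of $\Lambda_0$ in its interior.

For $d=1$ this contradicts \eqref{hollow}, so $d=2$. If $P$ is a rational supporting line of $Z$ through $0$, then $Z\cap P$ is a Minkowski summand of $Z$. The preceding observation and \eqref{hollow} then give
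\begin{equation}\label{edge}
\text{$Z\cap P$ is not longer than any nonzero vector of $\Lambda_0\cap P$.}
\end{equation}

By \eqref{hollow}, $0$ lies on an edge of $Z$. Let $P$ be its line and let $u$ generate $\Gamma\cap P$. For the indices with $v(a)\in P$ write $v(a)=t_au$. Remove disjoint minimal zero-sum subsequences from the integer sequence $(t_a)$ until none is left. They correspond to $F$-blocks, so their number is at most $\dav(F)$. After choosing the sign of $u$, only $O(1)$ of the remaining $t_a$ are negative.

A minimal zero-sum sequence of integers whose positive terms add up to $\ell$ has at most $\ell+1$ terms. Indeed, the proper partial sums of its positive terms and those of its negated negative terms are distinct integers in $[1,\ell-1]$. Hence at most $\dav(F)+\sum_{t_a>0}t_a+O(1)$ indices have $v(a)\in P$.

Replace all vectors in $P$ by the single vector $u$, with weight $\lim n^{-1}\sum_{t_a>0}t_a$. This gives a pointed zonotope $Z'\subset Z$. By \eqref{sub} for the zero subspace, $w(Z')>\gamma_0$. For small $\eta>0$, take $\lfloor(1-\eta)n\beta\rfloor$ copies of each vector of $Z'$, where $\beta$ is its weight. These are more than $\dav(\Gamma/\Lambda)=\gamma_0n+O(1)$ terms. So there is a nonzero $y\in\Lambda_0\cap(1-\eta)Z$. By \eqref{hollow}, $y$ lies on a supporting line of $Z$. This line also contains $0$ and $y/(1-\eta)$, which contradicts \eqref{edge}.
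\end{proof}

\begin{thm}\label{main}
For every $\varepsilon>0$ there is an integer $M$ with the following property. If $G=C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$, where $n_1|n_2|n_3$ is non-exceptional and $M|n_1$, then
\[
\Dav(G)\le(1+\varepsilon)\Dav^*(G).
\]
\end{thm}

\begin{proof}
If $n_3\ge c_3n_1/\varepsilon$, use \eqref{crude}. Only finitely many pairs $(m,k)=(n_2/n_1,n_3/n_2)$ remain. By Proposition \ref{limit} there is a factorial $M$ such that $\dav(G_M)+c_3\le(1+\varepsilon)\Dav^*(G_M)$ for each of them. If $n_1=qM$, then $qG\cong G_M$, and \eqref{ind} gives
\[
\Dav(G)\le(1+\varepsilon)\,q\,\Dav^*(G_M)\le(1+\varepsilon)\Dav^*(G).\qedhere
\]
\end{proof}

Proposition \ref{conic} also gives exact values. It is classical that $\Dav=\Dav^*$ for $P\oplus C_k$ when $P$ is a $p$-group with $\Dav(P)\le2\exp(P)-1$ and $p\nmid k$ \cite{EB}. The next theorem allows two invariant factors, rather than one, to involve other primes.

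\begin{thm}\label{exact}
Let $G=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $r\ge3$ and $1<n_1|\dots|n_r$. Suppose that $n_{r-2}$ is a power of a prime $p$, and that $\pi^2$ divides $n_{r-1}/n_{r-2}$ for some power $\pi\ge c_r$ of $p$. Then $\Dav(G)=\Dav^*(G)$.
\end{thm}

\begin{proof}
Put $q=n_{r-2}$, $E=q\pi$ and $H=EG$. Then $Q=G/H\cong\bigoplus C_{E_i}$ with $E_i=\min(n_i,E)$. This is a $p$-group, $\Dav(Q)\ge2E$, and $\Dav^*(G)=E\,\dav(H)+\Dav(Q)$. By Lemma \ref{known}(d), any $4E\ge(3\pi-3)q+c_rq$ terms contain $3\pi-2$ disjoint $qG$-blocks of length $q$. Since $qG/H\cong C_\pi^2$, they contain an $H$-block of length at most $E$.

Suppose that $S$ is zero-sum free of length $\Dav^*(G)$. We can remove $\dav(H)-1$ such $H$-blocks, leaving a sequence $R$ of length at least $E+\Dav(Q)$. The block sums form a zero-sum free sequence $T$ over $H$. Both invariant factors of $H$ are divisible by $\pi\ge4$. So there is a homomorphism $\psi:H\to\F_p$ equal to $1$ on $V(T)$. This is trivial if $V(T)$ is empty, and otherwise it follows from Proposition \ref{conic} with $t=1$.

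Lift the terms of $R$ to $\Z^r$. Choose an integer linear form $\ell$ in $x_{r-1},x_r$ such that $\psi(x)\equiv\ell(x)/E\pmod p$ on lifts of elements of $H$. Modulo $p$, the function
\[
\prod_{i=1}^r\binom{x_i-1}{E_i-1}\cdot\Big(1-\binom{\ell(x)}E\Big)
\]
is nonzero at $0$ and vanishes at every nonempty subsum of $R$. Its degree is at most $\dav(Q)+E<|R|$, so its alternating sum over all subsums is zero. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{conc}

The divisibility hypothesis in Theorem \ref{main} enters only in Case 1 of Proposition \ref{limit}. Without it, a lattice point on a face of the zonotope need not come from a subsequence, because the vectors in that face may generate a proper sublattice of the lattice in its plane.

The exceptional triples enter only through Proposition \ref{conic}, which is false for them. Let $(c,a)$ be a basis of $C_2\oplus C_{2k}$ with $k>1$ odd, and let $T=a^{2k-3}(a+c)$. Then $V(T)$ contains $c$ and $2a$, which have coprime orders. A function of finite degree with values in $\F_p$ factors through the $p$-part of the group, so it cannot separate $T$. We know of no counterexample to Theorem \ref{zono} for these triples.

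\medskip\noindent
{\bf Open problem.} {\sl Does $\Dav(G)/\Dav^*(G)$ tend to $1$ as $|G|\to\infty$ through all groups of rank three? Does Theorem \ref{zono} have an analogue in dimension four?}

\end{document}
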